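# The One-Dimensional Coupling Constant of Tilted Dipoles at Arbitrary Scattering Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional models of dipolar gases need a contact coupling that reproduces the underlying three-dimensional collision. We derive this coupling analytically for two bosons in a harmonic waveguide, for a general short-range potential, any scattering length and any polarization angle. All transverse modes and partial waves are included. We prove that the error is of second order in the ratio of the interaction range to the oscillator length, and of third order at weak coupling, up to an arbitrarily small loss in the exponent. The dipoles change the position and strength of the confinement-induced resonance by universal amounts. Apart from the scattering length, short-range physics enters only through one effective range.

## I. Introduction

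Bosons in a tight tube realize one-dimensional (1D) models with a contact coupling $g_{\rm 1D}$. For short-range forces, Olshanii's formula gives this coupling in terms of the 3D scattering length $a$ and predicts a confinement-induced resonance (CIR) [1,2]. Experiments with dysprosium [3] call for the corresponding formula for dipoles. The usual substitute adds to Olshanii's coupling the dipolar potential averaged over the lowest transverse mode [4,5].

Several works go further. Giannakeas *et al.* [6] matched free-space partial waves up to $\ell=4$ to the waveguide modes. Shi and Yi [7] used a multi-wave pseudopotential and found a background plus a pole, with the background and width computed numerically. Adiabatic potentials have been constructed for tubes [8] and layers [9]. These methods can be applied to strong dipoles, but they come without error estimates. Pricoupenko and Petrov [10] obtained the renormalized second Born correction at the zero crossing of the interaction, and found it positive at every tilt.

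Zdziennicki *et al.* [11] solved the trapped problem numerically with van der Waals and dipolar forces. For axial dipoles they fitted $g_{\rm 1D}$ by Olshanii's form with adjustable position and strength. The fit depended on the energy and on the 3D resonance used. At the magic angle they reported a residual potential decaying roughly as $x^{-6}$.

In this work we replace the fit by a formula, Eq. (12), and prove an error bound for it. The bound is uniform from the zero crossing through the CIR, in the tilt, and in the collision energy down to threshold. The short-range potential need not be weak. We also show that the dipolar tail at the magic angle is $x^{-8}$.

The derivation uses Kohn's variational idea [12], with an estimate of the remainder. The effective-range term is known for nondipolar atoms [13], and dipolar scattering of a distorted $s$ wave was studied in free space in Ref. [14].

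## II. Hamiltonian and methods

### A. System

Two identical bosons with reduced mass $\mu$ move in a waveguide along $x$ with transverse frequency $\omega_\perp$. We measure lengths in $l_\perp=\sqrt{\hbar/\mu\omega_\perp}$ and energies in $\hbar\omega_\perp/2$. At axial momentum $k$, the relative motion obeys $L\psi=0$, where

$$L=L_0+U,\qquad L_0=-\nabla^2-K,\qquad K=K_0-\rho^2,\qquad K_0=2+k^2. \tag{1}$$

We take $0\le k\le k_{\max}<\sqrt2$, so only the mode $\phi=e^{-\rho^2/2}$ is open. All functions are real and even under $\mathbf r\to-\mathbf r$.

The interaction has range $\epsilon\ll1$:

$$U=\epsilon^{-2}W(\mathbf r/\epsilon)+\mathbb 1_{r>\epsilon}\,U_{dd},\qquad U_{dd}=-\frac{6a_{dd}P_2(\mathbf e\cdot\hat{\mathbf r})}{r^3}. \tag{2}$$

Here $a_{dd}=\epsilon d$ is the standard dipolar length, and the polarization $\mathbf e$ makes an angle $\theta$ with the axis. We write

$$\lambda=a_{dd}P_2(\cos\theta).$$

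The short-range part $W$ has finite norm $\sup(1+y)^6|W(\mathbf y)|$. It may be anisotropic, have a van der Waals tail, and support many bound states.

**Assumption.** The parameters $(W,d,\mathbf e)$ range over a compact set on which $-\nabla^2+U$ has no even square-integrable solution at zero energy.

This allows $a=\infty$. It excludes only threshold states with no $s$-wave tail.

We fix a small $\delta>0$. Constants $c$ depend only on $\delta$, $k_{\max}$ and the compact set. In estimates involving $\epsilon$, the symbols $O(\cdot)$ and $\lesssim$ may also hide a factor $\epsilon^{-j\delta}$ with $j$ a fixed number, which absorbs logarithms. We write $\langle x\rangle=\sqrt{1+x^2}$. PV means that a ball around the origin is removed and shrunk to zero.

The projection of ${\rm PV}\,U_{dd}$ on the open mode is $U_1(x)+8\lambda\delta(x)$, where [4,5]

$$U_1=-12\lambda\int_0^\infty\! ds\,\sqrt s\,e^{-s-2\sqrt s|x|}=-6\lambda\left[\sqrt\pi(1+2x^2)e^{x^2}{\rm erfc}|x|-2|x|\right]. \tag{3}$$

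Our 1D Hamiltonian is $-\partial_x^2+U_1+2\gamma\delta(x)$. Thus $g_{\rm 1D}=\hbar^2\gamma/\mu l_\perp$ is the entire contact coefficient.

### B. Scattering in free space

We need two facts about the zero-energy problem.

**(i)** The bounded solution of $(-\nabla^2+U)u=0$ is unique up to a factor. It can be written $u=u_0+v$, with $u_0=B-A/r$ and $(A,B)\ne0$. Put $\sigma_0=\epsilon|B|+|A|$. Then $|v|\le c\sigma_0/r$ for $r<\epsilon$, and for $r>\epsilon$

$$v=Bv_1-\frac{3Aa_{dd}P_2}{2r^2}+\frac{Ba_{dd}^2\,\Omega(\hat{\mathbf r})}{r^2}+O\!\left(\frac{\sigma_0\epsilon^2}{r^{3-\delta}}\right),\qquad v_1=\frac{a_{dd}P_2}{r}. \tag{4}$$

Here $P_2=P_2(\mathbf e\cdot\hat{\mathbf r})$, and $\Omega$ has angular mean $-3/5$.

**(ii)** If $|j|\le\epsilon^{-2}(1+r/\epsilon)^{-3+\delta}$, then $(-\nabla^2+U)h=j$ has a solution with $|h|\le c$.

To prove these, scale to $\epsilon=1$ and let $G_f=(-\nabla^2)^{-1}$. Bounded solutions form the kernel of the map

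$$(u,B)\mapsto u+G_fUu-B.$$

The operator $G_fU$ is compact on bounded continuous functions, so this map has Fredholm index one.

Iterating $u=B-G_fUu$ gives first $u-B=O(r^{-1+\delta})$, then the $1/r$ terms, and then Eq. (4). Parity removes the $\ell=1$ multipole. The coefficients follow from $\nabla^2(P_\ell/r^n)=[n(n-1)-\ell(\ell+1)]P_\ell/r^{n+2}$ and from the angular mean $1/5$ of $P_2^2$.

For two solutions, Green's identity gives $A_1B_2=A_2B_1$. A solution with $A=B=0$ is square integrable and hence zero. The kernel therefore has dimension at most one. By the index, its dimension is exactly one and the map is onto. This gives (ii), since $G_fj$ is bounded. Continuity in the parameters and compactness make all constants uniform.

The scattering length of the full potential is $a=A/B$. For $|a|>\epsilon$ we define the effective range by

$$2\pi A^2r_e=\int_{r<1}\left(u_0^2-u^2-\frac{B^2a_{dd}^2}{r^2}\right)d^3r. \tag{5}$$

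This is Bethe's integral [15], with its linear dipolar divergence subtracted. For $|a|\le\epsilon$ the integral will turn out to be negligible, and we set $r_e=0$.

### C. Scattering in the waveguide

We use the norms

$$\|g\|_X=\sup_{r<2}|g|+\|\langle x\rangle^{-2}g\|_{L^2},\qquad \|f\|_Y=\sup_{r<2}r^{2-\delta}|f|+\|\langle x\rangle f\|_{L^2(r>2)}.$$

Let $\|f\|_*$ be $\|f\|_Y$ with $\langle x\rangle^2$ in place of $\langle x\rangle$. Then $|\langle g,f\rangle|\le c\|g\|_X\|f\|_*$.

Fix a smooth radial cutoff $\eta$, equal to one for $r<1/2$ and zero for $r>1$. Define

$$\Lambda h=-K\eta h-[\nabla^2,\eta]h,\qquad\text{so that}\qquad L_0(\eta h)=\Lambda h-\eta\nabla^2h.$$

The error analysis rests on the following fact.

**(iii)** For small $\epsilon$, $L$ has a right inverse $S$ with $\|Sf\|_X\le c\|f\|_Y$.

Let $G_c$ be the bounded inverse of $L_0$ on the closed modes. Put $f_o=\pi^{-1}\int\phi f\,d^2\rho$ and $\chi_c=\phi\cos kx$, and define

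$$G_0f=G_cf-\phi\int_0^{|x|}\frac{\sin k(|x|-y)}{k}f_o(y)\,dy-{\rm const}\cdot\chi_c. \tag{6}$$

The constant is chosen so that $G_0f$ vanishes at the origin. Then $L_0G_0f=f$. If $\|f\|_Y=1$, local elliptic regularity gives $\|G_0f\|_X\le c$ and $|G_0f|\le cr^\delta$ for $r<2$, uniformly in $k$.

By (ii), there is an $h$ with $(-\nabla^2+U)h=\mathbb 1_{r<1/2}UG_0f$ and $|h|\le c\epsilon^\delta$. Interior estimates give the same bound for $\nabla h$ on $1/2\le r\le1$. Hence

$$L(G_0f-\eta h)-f=\mathbb 1_{r>1/2}UG_0f-\Lambda h$$

has $Y$ norm at most $c\epsilon^\delta$. A Neumann series yields $S$.

We can now define the exact 1D coupling. Let $w_{pq}$ be the even solution of $-w''+U_1w=k^2w$ on $x\neq0$, with $w(0)=p$ and $w'(0^+)=q$. Since $|U_1|\le c\epsilon\langle x\rangle^{-3}$, its Volterra equation gives, for $p^2+q^2=1$,

$$w_{pq}=p\cos kx+q\,\frac{\sin k|x|}{k}+O\big(\epsilon\min(x^2,|x|)\big). \tag{7}$$

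Let $\omega_{pq}$ be $\phi w_{pq}$ times a smooth step that rises from zero to one between $|x|=2$ and $|x|=3$. For $|x|>2$ we have $|U-U_1|\le c\epsilon(1+\rho)/x^4$, so $\|L\omega_{pq}\|_*\le c$. A solution $\psi\in X$ of $L\psi=0$ therefore defines numbers $(p',q')$ through

$$\langle\psi,L\omega_{pq}\rangle=2\pi\lim_{x\to\infty}\left(w_{pq}\,\partial_x\psi_o-\psi_o\,\partial_xw_{pq}\right)=2\pi(pq'-qp'). \tag{8}$$

Thus $\psi$ has the asymptotics of the 1D solution $w_{p'q'}$. Closed-mode components decay, so Green's identity shows that any two solutions have proportional data.

The *exact coupling* is $\gamma(k)=q'/p'$. With it, the 1D model has exactly the phase shift of the 3D problem.

## III. Dimensional reduction

### A. The mapping

The coefficients are built from the closed-mode Green function with a source at the origin:

$$F=2\pi G_c(\mathbf r,0)=\phi\sum_{n\ge1}{\rm L}_n(\rho^2)\frac{e^{-\kappa_n|x|}}{\kappa_n},\qquad \kappa_n=\sqrt{4n-k^2},$$

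where ${\rm L}_n$ are Laguerre polynomials. Let $C=-\zeta(\tfrac12,1-k^2/4)$ be Olshanii's coefficient [1,2], and define

$$C_1=\frac6\pi\,{\rm PV}\!\int\frac{P_2(x/r)}{r^3}\,F\chi_c\,d^3r, \tag{9}$$

$$C_2=-\frac6\pi\,{\rm PV}\!\int\frac{P_2(x/r)}{r^3}\left[F^2-2F\phi\,\frac{\sin k|x|}{k}\right]d^3r, \tag{10}$$

$$4\pi a_{dd}^2C_3=\lim_{t\to0}\left[\langle U^t,G_fU^t\rangle-\langle U^t\chi_c,G_cU^t\chi_c\rangle\right]. \tag{11}$$

Here $U^t$ is ${\rm PV}\,U_{dd}$ convolved with a normalized Gaussian of width $t$. The coefficients $C$, $C_1$ and $C_2$ depend only on $k$, while $C_3$ depends on $k$ and $\theta$.

**Main result.** With units restored, let

$$\boxed{\,g_*=\frac{2\hbar^2}{\mu l_\perp^2}\left[2\lambda+C_3\frac{a_{dd}^2}{l_\perp}+\frac{a\,(1+C_1\lambda/l_\perp)}{1-(C+\Delta)\,a/l_\perp}\right],\qquad \Delta=C_2\frac{\lambda}{l_\perp}+\Big(1+\frac{k^2l_\perp^2}{2}\Big)\frac{r_e}{l_\perp}\,} \tag{12}$$

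and $\gamma_*=\mu l_\perp g_*/\hbar^2$. Under the assumption of Sec. II A, for every $\delta>0$ and all sufficiently small $\epsilon$,

$$|\arctan\gamma-\arctan\gamma_*|\le c\,\epsilon^{2-\delta}\left[\epsilon+\min(1,|a|/l_\perp)\right]. \tag{13}$$

The angles are compared modulo $\pi$, so the bound remains meaningful at the pole. The constant is uniform in $a$, in $\theta$, and in $0\le k\le k_{\max}$.

### B. Derivation

**Trial function.** Normalize $u$ so that

$$A=q/2,\qquad B=p+Cq/2,\qquad p^2+q^2=1.$$

Then $q/p=2/(a^{-1}-C)$ is Olshanii's coupling. Set $\sigma=\epsilon+|q|$. We have $\sigma_0\le c\sigma$ and $|q|\le c\min(1,|a|)$, so we must determine $\arctan\gamma$ up to $O(\epsilon^2\sigma)$.

Write $w=w_{pq}$ and $\chi=\phi w-qF$. Since $L_0F=2\pi\delta^3(\mathbf r)-2\phi\,\delta(x)$, the kinks at $x=0$ cancel, and

$$L_0\chi=-U_1\phi w-4\pi A\,\delta^3(\mathbf r).$$

Near the origin,

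$$\phi\,\frac{\sin k|x|}{k}-F=-\frac1{2r}+\frac C2+\frac{K_0r}{4}+O(r^2).$$

The constant term is the one found in Refs. [1,2]. The linear term follows from the differential equation, and the remainder is even and twice differentiable. Put $\xi=\chi-\eta u_0$ and $\xi_0=\chi_c-\eta$. By Eq. (7), for $r<2$,

$$\xi=p\,\xi_0+\tfrac12K_0Ar+O(\sigma r^2),\qquad \xi_0=O(r^2). \tag{14}$$

Our trial function and its residual are

$$\psi_T=\chi+\eta v=\xi+\eta u,\qquad f=L\psi_T=U\xi-U_1\phi w+\Lambda v. \tag{15}$$

Define also $f_0=U_{dd}\xi_0-U_1\chi_c+\Lambda v_1$. From Eqs. (2) and (4),

$$|U|\lesssim\frac{\epsilon}{(r+\epsilon)^3},\qquad |U-U_{dd}|\lesssim\frac{\epsilon^4}{r^3(r+\epsilon)^3},\qquad |v-pv_1|\lesssim\frac{\epsilon\sigma(1+r)}{r(r+\epsilon)}. \tag{16}$$

Together with Eqs. (7), (14) and the $x^{-4}$ bound on $U-U_1$, these give

$$\|f_0\|_*\lesssim\epsilon,\qquad \|f-pf_0\|_*\lesssim\epsilon\sigma. \tag{17}$$

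Since $\nabla^2v_1={\rm PV}\,U_{dd}$, we may also write

$$f_0=J+L_0(\eta v_1),\qquad J=({\rm PV}\,U_{dd}-U_1)\chi_c. \tag{18}$$

The open projection of $J$ is $8\lambda\delta(x)$. The open projection of $f_0$ is therefore supported in $|x|\le1$, and $\langle\chi_c,f_0\rangle=8\pi\lambda$.

**The variational functional.** We integrate $\langle\psi_T,f\rangle$ by parts. Using $\xi(0)=0$ and $L_0\xi=-U_1\phi w-\Lambda u_0$, we have

$$\begin{aligned}
\langle\xi,\Lambda v\rangle&=\langle\eta\xi,Uu\rangle-\langle\eta v,\,U_1\phi w+\Lambda u_0\rangle,\\
\langle\eta u_0,\Lambda v\rangle-\langle\eta v,\Lambda u_0\rangle&=-\int(1-\eta^2)\,u_0Uu,\\
\langle\eta v,\Lambda v\rangle&=\int(|\nabla\eta|^2-K\eta^2)\,v^2.
\end{aligned}$$

Also, $F$ is orthogonal to $\phi$ at each $x$. This gives the exact identity $\langle\psi_T,f\rangle=T_1+T_2$, with

$$\begin{aligned}
T_1&=\int\left[U(\chi^2-u_0^2)-U_1\phi^2w^2\right],\\
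T_2&=\int\left\{Uv\left[2\eta\xi-(1-\eta^2)u_0\right]-2\eta vU_1\phi w+(|\nabla\eta|^2-K\eta^2)v^2\right\}.
\end{aligned}$$

At infinity, the term $Uu_0^2$ is integrated over angles first.

Near the origin, $\chi^2-u_0^2=K_0Aru_0+O(\sigma r+r^2)$. The angular mean of $U_{dd}$ is zero. Splitting $U=U_{dd}+(U-U_{dd})$ and using Eqs. (3), (7), (9), (10) and (16), we find

$$T_1=\pi\lambda\left(8p^2+2C_1pq+C_2q^2\right)+K_0A\int\eta rUu_0+O(\epsilon^2\sigma). \tag{19}$$

In $T_2$ we insert Eq. (14) and $v=pv_1+(v-pv_1)$. For $r<1$ we have $|\nabla\eta|^2-K\eta^2=-K_0+O(r^2)$. Equation (16) then gives

$$T_2=p^2R+K_0A\int\eta rUv-K_0\int_{r<1}(v^2-p^2v_1^2)+O(\epsilon^2\sigma). \tag{20}$$

Here $R=O(\epsilon^2)$ is the integral $T_2$ with $(U,v,\xi,u_0,\phi w)$ replaced by $(U_{dd},v_1,\xi_0,1,\chi_c)$. It does not depend on $W$.

**The short-range terms.** Away from the origin $Uu=\nabla^2v$. By Eq. (4), the angular mean of $v$ is $O(\epsilon^2)$ on $1/2<r<1$. Therefore

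$$\int\eta rUu=\int_{r<1}\frac{2v}{r}+O(\epsilon^2).$$

The remaining integrals in Eqs. (19) and (20) thus sum to $K_0I+O(\epsilon^2\sigma)$, where

$$I=\int_{r<1}\left(\frac{2Av}{r}-v^2+p^2v_1^2\right).$$

Now $u_0^2-u^2=2Av/r-v^2-2Bv$. Up to $O(\epsilon^2\sigma)$, the integrals of $-2Bv$ and $p^2v_1^2$ over $r<1$ are $6/5$ and $1/5$ times that of $B^2a_{dd}^2/r^2$. Hence $I$ equals the right side of Eq. (5) up to $O(\epsilon^2\sigma)$.

Since $v_1$ has zero angular mean, Eq. (16) also gives $|I|\lesssim\epsilon\sigma^2$. If $|a|\le\epsilon$, then $\sigma\le c\epsilon$ and $I$ is negligible. If $|a|>\epsilon$, then $\sigma\le c|A|$. In both cases,

$$I=2\pi A^2r_e+O(\epsilon^2\sigma),\qquad r_e=O(\epsilon). \tag{21}$$

**The exact solution.** Let $g_0=G_0f_0$. Near the origin $|f_0|\le c\epsilon/r$, so $|g_0|\le c\epsilon r^{1-\delta}$ and $\|Ug_0\|_Y\lesssim\epsilon^2$. By (iii) and Eq. (17), the function

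$$g=pg_0+S(f-pf_0-pUg_0)$$

satisfies $Lg=f$ and $\|g-pg_0\|_X\lesssim\epsilon\sigma$. Thus $\psi=\psi_T-g$ solves $L\psi=0$ exactly.

Let $G$ be $G_c$ plus the open-mode kernel $-\sin(k|x-x'|)/2k$. Then $g_0=Gf_0-c_0\chi_c$ with $c_0=O(\epsilon)$. For $|x|>1$, the open part of $Gf_0$ is a multiple of $\sin(k|x|)/k$.

We apply Eq. (8) twice. First, $\psi_T-\omega_{pq}$ decays exponentially, so $\langle\psi,L\omega_{pq}\rangle=\langle\psi,f\rangle$. This gives

$$2\pi(pq'-qp')=\mathcal T+8\pi\lambda c_0p^2+O(\epsilon^2\sigma),\qquad \mathcal T=\langle\psi_T,f\rangle-p^2\langle f_0,Gf_0\rangle.$$

Second, with $\tilde\omega=\omega_{q,-p}$, Green's identity gives

$$2\pi(pp'+qq')=2\pi+\langle f,\tilde\omega\rangle-\langle g,L\tilde\omega\rangle=2\pi(1+c_0p^2)+O(\epsilon\sigma).$$

In the last step we replaced $f$, $g$, $L$ and $w_{q,-p}$ by $pf_0$, $pg_0$, $L_0$ and $-p\sin(k|x|)/k$, which leaves a Wronskian at infinity. In particular $(p',q')\neq0$, so the exact coupling exists.

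By Eqs. (19)–(21), $\mathcal T=8\pi\lambda p^2+O(\epsilon\sigma)$. The constant $c_0$ therefore cancels in the ratio:

$$\frac{pq'-qp'}{pp'+qq'}=\frac{\mathcal T}{2\pi}+O(\epsilon^2\sigma). \tag{22}$$

**The term quadratic in $a_{dd}$.** It remains to identify $R-\langle f_0,Gf_0\rangle$. In both terms, replace $U_{dd}$ and $v_1$ by $U^t$ and $v^t=-G_fU^t$. These are bounded by $c\epsilon/r^3$ and $c\epsilon/r$, so dominated convergence recovers the original expression as $t\to0$.

For $t>0$, put $J^t=(U^t-U_1)\chi_c$. Integration by parts and Eq. (18) give

$$\begin{aligned}
R^t&=2\langle\eta v^t,J^t\rangle+\langle\eta v^t,L_0\eta v^t\rangle+\langle U^t,G_fU^t\rangle,\\
\langle f_0^t,Gf_0^t\rangle&=2\langle\eta v^t,J^t\rangle+\langle\eta v^t,L_0\eta v^t\rangle+\langle J^t,GJ^t\rangle.
\end{aligned}$$

The open projection of $J^t$ has width $O(t)$ and height $O(1/t)$. Its contribution tends to zero, because the open kernel vanishes at $x=x'$. The difference of the two lines therefore converges to Eq. (11), which also proves that this limit exists.

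Collecting all terms,

$$\frac{\mathcal T}{2\pi}=\gamma_{bg}\,p^2+C_1\lambda\,pq+\frac\Delta2\,q^2+O(\epsilon^2\sigma),\qquad \gamma_{bg}=4\lambda+2C_3a_{dd}^2. \tag{23}$$

Finally, $\gamma_*=q_*/p_*$ with

$$p_*=p-\Delta q/2,\qquad q_*=(1+C_1\lambda)q+\gamma_{bg}p_*.$$

Substituting $(p_*,q_*)$ for $(p',q')$ on the left of Eq. (22) reproduces Eq. (23), with the same error. That left side is the tangent of the angle measured from $(p,q)$. Since $\delta$ is arbitrary, Eq. (13) follows. ∎

### C. Coefficients at threshold

At $k=0$, the Laguerre generating function gives

$$F=\frac1{\sqrt\pi}\int_0^\infty\! d\tau\,e^{-x^2/\tau^2}\left[n_\tau e^{-(n_\tau-1/2)\rho^2}-\phi\right],\qquad n_\tau=\frac1{1-e^{-\tau^2}}.$$

Also, $|x|=\pi^{-1/2}\int_0^\infty(1-e^{-x^2/\tau^2})\,d\tau$. For a Gaussian,

$$\frac6\pi\,{\rm PV}\!\int\frac{P_2(x/r)}{r^3}e^{-\alpha x^2-\beta\rho^2}d^3r=4\Phi(\alpha/\beta),\qquad \Phi(z)=-3\int_0^1\!P_2(y)\ln[1-(1-z)y^2]\,dy,$$

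where $\Phi$ is the usual dipolar anisotropy function [16]. Define

$$D(\tau,\tau')=n_\tau n_{\tau'}\,\Phi\!\left(\frac{\tau^{-2}+\tau'^{-2}}{n_\tau+n_{\tau'}-1}\right)-\Phi(\tau^{-2}+\tau'^{-2}).$$

Equations (9) and (10) become

$$C_1=\frac4{\sqrt\pi}\int_0^\infty\! D(\tau,\infty)\,d\tau,\qquad C_2=\frac4\pi\iint_0^\infty\!\left[D(\tau,\infty)+D(\tau',\infty)-D(\tau,\tau')\right]d\tau\,d\tau'. \tag{24}$$

The PV limit may be taken under these integrals. At bounded $\tau,\tau'$, the angular mean of $P_2$ times each Gaussian has a fixed sign, which gives domination. At large $\tau'$, the subtracted terms are $O(\tau'^{-2})$.

For $C_3$ we use the Fourier transform $8\pi a_{dd}P_2(\mathbf e\cdot\hat{\mathbf Q})$ of ${\rm PV}\,U_{dd}$. The transverse mode $(n,m)$ has excitation energy $4\nu$, where $\nu=n+|m|/2$. Its form factor with the ground mode has modulus $e^{-s}s^\nu/\sqrt{n!(n+|m|)!}$, where $s=Q_\perp^2/4$. Only $|m|\le2$ contributes.

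Let $\mathbb E$ denote the average over $s$ with density $e^{-s}s^\nu/\Gamma(\nu+1)$. With $z=Q_x/2$, put

$$b_{m\nu}=N_{m\nu}\frac{\sqrt\nu}{\pi}\int_{-\infty}^\infty\frac{(\mathbb EY_m)^2}{z^2+\nu}\,dz,\qquad N_{m\nu}=\frac{\Gamma(\nu+1)^2}{n!\,(n+m)!},$$

where $Y_2=s/(z^2+s)$, $Y_1=z\sqrt s/(z^2+s)$ and $Y_0=1-\frac32Y_2$. The addition theorem turns Eq. (11) into

$$C_3=-4P_2(\cos\theta)^2S_0-18\sin^2\!\theta\cos^2\!\theta\,S_1-\tfrac98\sin^4\!\theta\,S_2, \tag{25}$$

$$S_m=b_m\,\zeta(\tfrac12,\nu_m)+\sum_{\nu=\nu_m,\,\nu_m+1,\dots}\frac{b_{m\nu}-b_m}{\sqrt\nu}.$$

For $m=0,1,2$, the constants are $\nu_m=1,\frac12,1$ and $b_m=\frac{11}{32},\frac18,\frac38$.

The zeta function arises as follows. The free-space term in Eq. (11) is the mode sum with $s=\nu$, $N_{m\nu}=1$, and the sum replaced by $\int_0^\infty d\nu$. The true summand differs from this integrand by $O(\nu^{-3/2})$, uniformly in $t$, because $N_{m\nu}-1$ and the first two moments of $\ln(s/\nu)$ are $O(1/\nu)$. The Euler–Maclaurin formula gives $b_m\zeta(\frac12,\nu_m)$ for the remaining sum minus integral.

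The $z$ integrals are elementary. With $s$ and $s'$ independent, define

$$\alpha_\nu=\mathbb E\,\frac{\sqrt s}{\sqrt s+\sqrt\nu},\qquad \beta_\nu=\mathbb E\,\frac{\sqrt{ss'\nu}}{(\sqrt s+\sqrt{s'})(\sqrt s+\sqrt\nu)(\sqrt{s'}+\sqrt\nu)}.$$

Then

$$b_{0\nu}=(1-\tfrac32\alpha_\nu)^2+\tfrac94\beta_\nu,\qquad b_{1\nu}=N_{1\nu}\beta_\nu,\qquad b_{2\nu}=\frac{\nu}{\nu+1}(\alpha_\nu^2+\beta_\nu).$$

The inequality of arithmetic and geometric means gives $\beta_\nu\le1/8$. Log-convexity of $\Gamma$ gives $N_{1\nu}\le1$. Jensen's inequality, with $\mathbb Es=\nu+1$ and $\mathbb Es^{-1}=1/\nu$, gives

$$\frac12\le\alpha_\nu\le\frac{\sqrt{\nu+1}}{\sqrt{\nu+1}+\sqrt\nu}.$$

It follows that $b_{m\nu}\le b_m$ in every term. Both zeta values are negative, so $C_3>0$ at every angle.

Evaluating Eqs. (24) and (25) by hand gives

$$\begin{gathered}
C\approx1.460,\qquad C_1\approx2.35,\qquad C_2\approx1.92,\\
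C_3\approx2.71\,P_2(\cos\theta)^2+3.75\sin^2\!\theta\cos^2\!\theta+1.30\sin^4\!\theta.
\end{gathered} \tag{26}$$

These decimals are quadrature estimates without certified error bars. Equation (13) refers to the exact coefficients.

### D. Position of the resonance

By Eq. (13), the exact $g_{\rm 1D}$ can diverge only where $l_\perp/a=C+\Delta+O(\epsilon^2)$. At threshold this reads

$$\frac{l_\perp}{a}\approx1.460+1.92\,\frac{a_{dd}}{l_\perp}P_2(\cos\theta)+\frac{r_e}{l_\perp}. \tag{27}$$

At this point the 1D wave function vanishes at contact. The strength of the pole, as a function of $l_\perp/a$, is multiplied by $1+2.35\lambda/l_\perp$. The usual additive prescription sets $C_1=C_2=C_3=r_e=0$, so near the CIR it already fails at first order in $a_{dd}$.

References [6,7] locate the resonance differently, at the point where the even phase shift equals $\pi/2$. This requires $p'/q'=k^{-2}\int_0^\infty U_1\sin^2(kx)\,dx+O(\epsilon^2)$. At fixed $k>0$, in oscillator units, Eqs. (3) and (12) then give

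$$\frac1a=C+\Delta-6\lambda\,e^{k^2}E_1(k^2)+O(\epsilon^2), \tag{28}$$

where $E_1$ is the exponential integral.

For axial dipoles at small $k$, the extra term moves this point to larger $a$, which is the direction found in Refs. [6,7]. The term behaves as $-12\lambda\ln(1/k)$, reflecting the logarithm of the $|x|^{-3}$ tail [8]. For $\lambda\ne0$, the first-order shift defined in this way has no threshold limit, whereas the shift in Eq. (27) does.

### E. The magic angle

For $\cos^2\theta=1/3$, both $\lambda$ and $U_1$ vanish. To first order, the CIR is then shifted only by $r_e$. For $a$ of the order of the interaction range, Eq. (12) gives

$$g_{\rm 1D}=\frac{2\hbar^2}{\mu l_\perp^2}\left[a+\frac{Ca^2+C_3a_{dd}^2}{l_\perp}+O(\epsilon^3l_\perp)\right],\qquad C_3(k=0)\approx1.41. \tag{29}$$

At $a=k=0$ this is the positive correction that Pricoupenko and Petrov [10] obtained in perturbation theory. Equation (13) shows that it also holds for deep potentials, where the Born series does not converge.

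The lowest adiabatic dipolar potential of Ref. [11] is the lowest eigenvalue of $-\nabla_\perp^2+\rho^2-2+U_{dd}$ at fixed $x$. The perturbation has norm $O(|x|^{-3})$, so its perturbation series converges at large $|x|$. At the magic angle the first order vanishes identically.

Let $\rho_1$ be the transverse coordinate in the plane of the tilt. For $x>0$,

$$U_{dd}=-6\sqrt2\,a_{dd}\,\frac{\rho_1}{x^4}+O(\rho^2/x^5).$$

A term $\mathcal F\rho_1$ displaces the oscillator and lowers its energy by $\mathcal F^2/4$. Its cross term with the $x^{-5}$ term vanishes by parity. Orders beyond the second are bounded by $c\|U_{dd}\phi\|^2\|U_{dd}\|_\infty=O(|x|^{-11})$. In physical units,

$$V_{\rm ad}(x)=-\frac{9\hbar^2a_{dd}^2\,l_\perp^4}{\mu\,x^8}+O(x^{-10}). \tag{30}$$

The approximate $x^{-6}$ decay reported in Ref. [11] is therefore not the asymptotic law of the dipolar contribution.

The attraction in Eq. (30) is consistent with the repulsive shift in Eq. (29). Virtual dipolar scattering also lowers the energy in free space, and that effect is already included in $a$. Equation (11) measures how much of it the confinement removes.

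## IV. Discussion and conclusions

Equation (12) determines the 1D coupling from three free-space lengths: $a$, $a_{dd}$ and $r_e$. It derives the functional form fitted in Ref. [11], supplies its parameters and their energy dependence, and extends it to every tilt.

It also limits the nonuniversality found there. To the accuracy of Eq. (13), two resonances with equal $a$ and $a_{dd}$ differ only through $r_e$. If the interaction rotates rigidly with the polarization, $r_e$ does not depend on the tilt, and the angular dependence of the mapping is universal.

As an illustration, dysprosium in a tube with $l_\perp\approx70$ nm has $a_{dd}/l_\perp\approx0.1$. The dipolar term in Eq. (27) then shifts $l_\perp/a$ by about $+13\%$ for axial dipoles and $-7\%$ for transverse ones. At the magic angle, Eq. (29) adds about 18 Bohr radii to the effective scattering length.

The result is asymptotic in $\epsilon$, and we have not estimated the constant in Eq. (13). A narrow resonance has a large $|r_e|$ and requires a correspondingly wide tube. We have treated two atoms with a single internal state and no axial trap. In a weak axial trap one would use $g_{\rm 1D}(k)$ self-consistently [17], a step that our error bound does not cover.
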